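\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=6.35in,textheight=8.8in,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
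\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\smax}{s_{\max}}
\newcommand{\smin}{s_{\min}}

\title[A global obstruction to Cohen--Macaulay sheaves]{A global obstruction to maximal\\ Cohen--Macaulay sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the existence of maximal Cohen--Macaulay sheaves is not a
local property. In every dimension $n\geq4$ we construct a normal complex
projective variety that is the union of two open sets, each carrying a
maximal Cohen--Macaulay sheaf of rank one, but that has no maximal
Cohen--Macaulay sheaf of any rank. Thus all its local rings have small
Cohen--Macaulay modules, while none of its embeddings has an Ulrich sheaf
and none of its section rings has a graded maximal Cohen--Macaulay module.
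The basic example is a family of cones over a ball quotient of Hirzebruch,
with a polarization that moves in the Picard variety. The degree of each
cone equals the signature of the surface. We prove that this equality
forces a Cohen--Macaulay sheaf to have two consecutive acyclic twists on
every exceptional surface of the resolution. Over a complete base curve,
this contradicts Riemann--Roch and Bogomolov's inequality.
\end{abstract}
\maketitle

\section{Introduction and the main results}\label{sec:introduction}

Let $X$ be a variety. A nonzero coherent sheaf $\MM$ on $X$ is
\emph{maximal Cohen--Macaulay} if
$\operatorname{depth}\MM_x=\dim\OO_{X,x}$ at every point of its support.
The support is then all of $X$, and each stalk is a small Cohen--Macaulay
module in the sense of Hochster \cite{Hochster}. On a projective variety,
the existence of such a sheaf is the part of two familiar problems that
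does not involve the polarization. An Ulrich sheaf for any embedding is
maximal Cohen--Macaulay \cite{ESW}, and so is the sheaf of a graded maximal
Cohen--Macaulay module over any section ring. In positive characteristic,
Shimomoto and Tavanfar \cite[Corollary 4.5]{ST} proved a converse that
produces graded modules from such sheaves.

Both problems, and Hochster's conjecture itself, were recently answered in
the negative over $\C$. Anghel \cite{Anghel1,Anghel2} excluded Ulrich
bundles and graded maximal Cohen--Macaulay modules for embedded surfaces
whose degree is smaller than their signature. Chen \cite{Chen} gave an
obstruction for ungraded modules at the vertex of the cone over certain of
these surfaces. Another local argument appears in \cite{OpenAI}, and it is
extended to higher dimension in \cite{Anghel3}. The resulting projective
cones have no maximal Cohen--Macaulay sheaf, for the local reason that one
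of their local rings has no small Cohen--Macaulay module.

This leaves the local-to-global problem.
\begin{quote}
\emph{If every local ring of a projective variety has a small
Cohen--Macaulay module, does the variety have a maximal Cohen--Macaulay
sheaf?}
\end{quote}
The sheaf is allowed to have any rank, and its stalks need not be the given
modules. The answer is affirmative for Cohen--Macaulay varieties, and, by
normalization, in dimension at most two. We prove that it is negative in
every dimension at least four.

Let $Y$ be a smooth connected complex projective surface, let $Z$ be a
smooth connected projective curve, and let $\LL$ be an ample line bundle on
$\YY=Y\times Z$. Write $p\colon\YY\to Y$ and $q\colon\YY\to Z$ for the
projections and $L_z$ for the restriction of $\LL$ to $Y\times\{z\}$. Put
\[
 d=L_z^2,\qquad m=\deg\LL|_{\{y\}\times Z},\qquad
 c(\LL)=\frac{3dm-\LL^3}{24}.
\]
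The associated family of projective cones is
\begin{equation}\label{eq:X}
 X=\Proj_Z\BB[w],\qquad \BB=\bigoplus_{j\geq0}q_*\LL^j,\qquad \deg w=1.
\end{equation}
It is a normal projective fourfold, smooth outside the curve of vertices.

\begin{theorem}\label{thm:main}
Suppose that, for every closed point $z\in Z$,
\begin{equation}\label{eq:hypotheses}
 K_Y\equiv3L_z,\qquad \chi(\OO_Y)=d,\qquad h^0(Y,L_z)\geq2.
\end{equation}
If $c(\LL)>0$, then the variety $X$ in \eqref{eq:X} has no maximal
Cohen--Macaulay sheaf.
\end{theorem}

For the application, let $Y$ be Hirzebruch's $(\Z/5)^5$-cover of the
quintic del Pezzo surface, branched along its ten lines \cite{Hirzebruch}.
It has an ample divisor $H$ with $K_Y\sim3H$, and a fibration
$f\colon Y\to Z$ onto the Fermat quintic curve. Let $\Gamma\subset Y\times Z$
be the graph of $f$, and let $\Phi_0=f^{-1}(z_0)$ be a singular fibre. These
objects are described in Section~\ref{sec:example}.

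\begin{theorem}\label{thm:example}
For $a\gg0$, the line bundle
\begin{equation}\label{eq:L}
 \LL=\OO_\YY\bigl(p^*(H-\Phi_0)+\Gamma+a\,q^*z_0\bigr)
\end{equation}
is ample and satisfies \eqref{eq:hypotheses}, with $d=625$ and $c(\LL)=75$.
The fourfold $X$ has two reflexive sheaves of rank one whose
non-Cohen--Macaulay loci are finite and disjoint. It has no maximal
Cohen--Macaulay sheaf.
\end{theorem}

\begin{corollary}\label{cor:all}
For every $n\geq4$ there is a normal complex projective variety $X_n$ of
dimension $n$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every local ring of $X_n$ has a small Cohen--Macaulay module of rank
one.
\item There is no maximal Cohen--Macaulay sheaf on $X_n$.
\item No projective embedding of $X_n$ has an Ulrich sheaf, and no section
ring of an ample line bundle on $X_n$ has a nonzero finite graded maximal
Cohen--Macaulay module.
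\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with the degree--signature criterion]
Under \eqref{eq:hypotheses}, the signature $K_Y^2-8\chi(\OO_Y)$ equals $d$.
This is the boundary case of Anghel's inequality, where the earlier
obstructions give no contradiction. Those obstructions are also tied to a
polarization: every smooth complex projective surface has Ulrich bundles
for all large multiples of an ample divisor \cite{CH}. By contrast,
Corollary~\ref{cor:all}(c) holds for all polarizations. In particular, the
local existence of small Cohen--Macaulay modules does not imply the
existence of Ulrich sheaves after a Veronese re-embedding.
\end{remark}

\subsection*{Plan of the proof}
A maximal Cohen--Macaulay module on a three-dimensional cone gives a vector
bundle on the punctured cone with no first cohomology. We extend this bundle
across the exceptional surface, using the slope normalization and the
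cohomology estimate of Chen \cite{Chen}. When the degree equals the
signature, the estimate leaves no slack. The restriction $V$ of the
extension to the exceptional surface must be semistable, and both $V$ and
$V\otimes L_z$ must have no cohomology (Section~\ref{sec:rigidity}).

In a family, we normalize only over the generic point of $Z$. The resulting
extension could a priori become unstable over a closed point. A comparison
of Hilbert polynomials shows that it does not
(Section~\ref{sec:simultaneous}). We obtain a sheaf $\VV$ on $Y\times Z$ with
$\chi(\VV)=\chi(\VV\otimes\LL)=0$. On the other hand, Riemann--Roch and
Bogomolov's inequality give
\[
 \chi(\VV\otimes\LL)-\chi(\VV)\leq-c(\LL)\rk\VV .
\]

For local existence in the example, we need a line bundle algebraically
equivalent to $2H$ with no cohomology. We construct one by using a
Heisenberg group to split a direct image of rank $25$ into line bundles of
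Euler characteristic zero.

\subsection*{Notation}
Varieties are integral. The symbols $\sim$ and $\equiv$ stand for linear and
numerical equivalence, and a line bundle is identified with its first Chern
class in intersection products. A sheaf is \emph{acyclic} if all its
cohomology groups vanish, including $H^0$. Semistability means slope
semistability. The discriminant of a sheaf of rank $r$ is
$\Delta=2rc_2-(r-1)c_1^2$.

\section{Families of cones and depth along the vertices}\label{sec:cones}

Keep the notation of \eqref{eq:X}, and set
\[
 X^\circ=\Spec_Z\BB,\qquad
 \TT=\Spec_\YY\bigoplus_{j\geq0}\LL^j,\qquad
 \UU=\Spec_\YY\bigoplus_{j\in\Z}\LL^j .
\]
We use the standard description of cones \cite[\S8.8]{EGA}. The scheme
$X^\circ$ is open in $X$ and contains the vertex section, which we identify
with $Z$. The complement $X\setminus Z$ is the total space of a line bundle
over $\YY$. The natural morphism $\TT\to X^\circ$ is proper. It maps the
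zero section $\YY$ onto $Z$ and identifies $\UU=\TT\setminus\YY$ with
$X^\circ\setminus Z$. The ideal $\OO_\TT(-\YY)$ is the pullback of $\LL$, so
it is relatively ample.

For a point $z\in Z$, closed or generic, the fibres of $\TT$ and $\UU$ are
denoted by $T_z$ and $U_z$. If $A$ is a local ring of $Z$, a subscript $A$
denotes base change to $\Spec A$. The generic point of $Z$ is $\eta$.

\begin{lemma}\label{lem:necessary}
Let $\MM$ be a maximal Cohen--Macaulay sheaf on $X$. Then $\EE=\MM|_\UU$ is
a vector bundle of positive rank. For every $z\in Z$, with $A=\OO_{Z,z}$,
\[
 H^1(\UU_A,\EE)=0\qquad\text{and}\qquad H^1(U_z,\EE|_{U_z})=0 .
\]
\end{lemma}

\begin{proof}
Since $\UU$ is smooth, $\EE$ is locally free. Put
$M=H^0(X^\circ_A,\MM)$, and let $I$ be the ideal of the vertex section. This
section has codimension three, so $H^1(\UU_A,\EE)=H^2_I(M)=0$. That proves
both assertions for $z=\eta$. If $z$ is closed, let $\varpi$ be a
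uniformizer of $A$. The module $M/\varpi M$ has depth three at the vertex
over $z$, which is the only point of its support outside $U_z$. Hence
$H^1(U_z,\EE|_{U_z})=H^2_I(M/\varpi M)=0$.
\end{proof}

Given a line bundle $N$ on $Y$, pull it back to $X\setminus Z$, and let
$\MM_N$ be the direct image of this pullback on $X$. It is a coherent
reflexive sheaf of rank one.

\begin{lemma}\label{lem:sufficient}
Let $z\in Z$ be a closed point. If $H^1(Y,N\otimes L_z^j)=0$ for all
$j\in\Z$, then $\MM_N$ is maximal Cohen--Macaulay at the vertex over $z$.
\end{lemma}

\begin{proof}
Let $A$, $\varpi$ and $I$ be as above. The reduction modulo $\varpi$ of the
finite $A$-module $H^1(\YY_A,p^*N\otimes\LL^j)$ injects into
$H^1(Y,N\otimes L_z^j)$. By Nakayama's lemma this module is zero. Summing
over $j$ gives
\[
 H^1(\UU_A,\MM_N)=0,\qquad H^1(U_z,\MM_N|_{U_z})=0 .
\]
Put $M=H^0(X^\circ_A,\MM_N)=H^0(\UU_A,\MM_N)$. The first vanishing shows
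that $M/\varpi M\to H^0(U_z,\MM_N|_{U_z})$ is bijective. Together with the
second, this gives $H^i_I(M/\varpi M)=0$ for $i\leq2$. Thus $M/\varpi M$ has
depth three at the vertex. Since $\varpi$ is a nonzerodivisor on $M$, the
depth of $M$ there is four.
\end{proof}

\section{Extensions across the zero section}\label{sec:extensions}

In this section and the next we study a single cone. The ground field is any
field $k$ of characteristic zero; we shall need both $\C$ and $\C(Z)$. Let
$Y$ be a smooth geometrically connected projective surface over $k$, let $L$
be ample, and put $d=L^2$. Let $T=\Spec_Y\bigoplus_{j\geq0}L^j$, with zero
section $Y$, and let $\iota\colon U\to T$ be the inclusion of the complement
of $Y$.

For a sheaf $G$ on $Y$ we write $G(j)=G\otimes L^j$. If $G$ is torsion-free
and nonzero, its slope is normalized as
\[
 s(G)=\frac{c_1(G)\cdot L}{d\,\rk G},
\]
so that $s(G(1))=s(G)+1$. The extreme Harder--Narasimhan slopes are
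$\smax(G)$ and $\smin(G)$. If $\smax(G)<0$, then $H^0(G)=0$.

Let $E$ be a nonzero vector bundle on $U$. An \emph{extension} of $E$ is a
coherent subsheaf $F\subset\iota_*E$ with $F|_U=E$. We put
\[
 F_j=F(-jY)\subset\iota_*E\quad(j\in\Z),\qquad V=F/F_1=F|_Y .
\]
Then $F_j/F_{j+1}\simeq V(j)$ and $\iota_*E=\bigcup_jF_j$. Serre vanishing
for the proper morphism from $T$ to the affine cone gives
\begin{equation}\label{eq:serre}
 H^i(T,F_j)=0\qquad(i>0,\ j\gg0).
\end{equation}
Also $H^i(T,F_j)=0$ for $i\geq3$ and all $j$, because $T$ is affine over $Y$.

A reflexive sheaf on a smooth variety satisfies $S_2$. Its restriction to a
smooth irreducible divisor therefore satisfies $S_1$ and is torsion-free. In
particular, $V$ is torsion-free when $F$ is reflexive.

The next two lemmas are versions of Propositions 3.3 and 5.1 of \cite{Chen};
for the modifications in the first, see also \cite{Langton,ChenSun}. We
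include proofs because our ground field is arbitrary and $L$ need not be
globally generated.

\begin{lemma}[Normalization]\label{lem:normalization}
There is a reflexive extension $F$ of $E$ with
\begin{equation}\label{eq:window}
 1\leq\smin(V)\leq\smax(V)<2 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $E$ to a coherent sheaf on $T$ and take the double dual. After a
twist by a multiple of $Y$, this gives a reflexive extension with
$\smax(V)<2$. Suppose that $\smin(V)<1$, and let $Q$ be the last
Harder--Narasimhan quotient of $V$. The sheaf $F'=\ker(F\to Q)$ is an
extension of $E$. It is reflexive, since the only associated point of $Q$ has
codimension one in $T$. The inclusions $F'_1\subset F_1\subset F'$ give
\[
 0\longrightarrow Q(1)\longrightarrow F'|_Y
  \longrightarrow\ker(V\to Q)\longrightarrow0 .
\]
Thus $\smax(F'|_Y)<2$, and $s(F'|_Y)\geq s(V)+1/\rk E$. The slope stays
below $2$, so this step can be repeated only finitely often.
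\end{proof}

We call a reflexive extension satisfying \eqref{eq:window}
\emph{normalized}.

\begin{lemma}[Cohomology estimate]\label{lem:estimate}
Suppose that $H^1(U,E)=0$. Every extension $F$ of $E$ satisfies
\begin{equation}\label{eq:F-bounds}
 h^1(T,F)\leq\sum_{j<0}h^0(V(j)),\qquad
 h^2(T,F)\leq\sum_{j\geq0}h^2(V(j)),
\end{equation}
and
\begin{equation}\label{eq:estimate}
 h^1(V)\leq\sum_{j<0}h^0(V(j))+\sum_{j>0}h^2(V(j)).
\end{equation}
\end{lemma}

\begin{proof}
The morphism $\iota$ is affine, so $H^1(T,\iota_*E)=0$. Hence $H^1(T,F)$ is
a quotient of $H^0(T,\iota_*E/F)$. The sheaf $\iota_*E/F$ has an exhaustive
increasing filtration with factors $V(-1),V(-2),\dots$, which gives the
first inequality. The second follows by descending induction from
\eqref{eq:serre}. Finally, $h^1(V)\leq h^1(T,F)+h^2(T,F_1)$. Applying the
first inequality to $F$ and the second to $F_1$ gives \eqref{eq:estimate}.
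\end{proof}

\section{Rigidity when the degree equals the signature}\label{sec:rigidity}

Throughout this section we assume
\begin{equation}\label{eq:boundary}
 K_Y\equiv3L,\qquad\chi(\OO_Y)=d,\qquad h^0(L)\geq2 .
\end{equation}

\begin{lemma}\label{lem:euler}
If a torsion-free sheaf $V$ satisfies \eqref{eq:window}, then
$\chi(V)\leq0$. If equality holds, then $V$ is semistable of slope $1$.
\end{lemma}

\begin{proof}
Let $Q$ be a Harder--Narasimhan factor of $V$, of rank $n$ and slope $s$,
and put $\nu=c_1(Q)/n$. Semistability is preserved by extension of the
ground field. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} therefore
gives $\Delta(Q)\geq0$, and the Hodge index theorem gives $\nu^2\leq s^2d$.
By Riemann--Roch,
\[
 \frac{\chi(Q)}{n}
 =d+\frac{\nu^2-3sd}{2}-\frac{\Delta(Q)}{2n^2}
 \leq\frac d2\,(s-1)(s-2).
\]
For $1\leq s<2$ the last expression is nonpositive, and it vanishes only at
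$s=1$. Now sum over the factors.
\end{proof}

The following lemma needs only a pencil in $|L|$, which may have fixed
components. This is what will allow the polarization to move.

\begin{lemma}[Pencil estimate]\label{lem:pencil}
Let $G$ be a nonzero torsion-free sheaf on $Y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $h^0(G(-1))>0$, then $h^0(G)>h^0(G(-1))$.
\item If $\smax(G)\leq2$, then $h^0(G)\geq h^0(G(-1))+h^0(G(-2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linearly independent sections $x,y$ of $L$. The rational function
$u=y/x$ is transcendental over $k$. Regard $W=x\cdot H^0(G(-1))$ as a
subspace of the generic stalk of $G$, and let $n$ be the dimension of its
span over $k(u)$. Put $W_i=W+uW+\dots+u^iW$. For $i\geq1$, multiplication by
$u$ maps $W_i/W_{i-1}$ onto $W_{i+1}/W_i$. Consequently
\[
 (i+1)n\leq\dim_kW_i\leq\dim_kW+i\dim_k(W_1/W)
\]
for all $i$, and so $\dim_k(W_1/W)\geq n$. Since $W_1\subset H^0(G)$, we get
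\[
 h^0(G)\geq h^0(G(-1))+n .
\]
This proves (a).

For (b), let $J\subset G(-2)$ be the subsheaf generated by the global
sections, and let $b$ be its rank. As $x^2H^0(G(-2))\subset W$, we have
$b\leq n$. Suppose $b>0$, and choose $b$ generically independent sections of
$J$. Their wedge product is a nonzero section of $\det J$. This line bundle
has degree at most zero, because $\smax(G(-2))\leq0$. The wedge product
therefore has no zeros, and $\OO_Y^b\to J$ is an isomorphism outside a finite
set. Hence $J\subset J^{\vee\vee}\simeq\OO_Y^b$. In all cases,
$h^0(G(-2))=h^0(J)\leq b\leq n$.
\end{proof}

For an extension $F$ of $E$, define its colength function by
\[
 \lambda_F(t)=\dim_k\bigl(H^0(U,E)/H^0(T,F_t)\bigr).
\]

\begin{proposition}[Rigidity]\label{prop:rigidity}
Let $E$ be a vector bundle of rank $r>0$ on $U$ with $H^1(U,E)=0$, and let
$F$ be a normalized extension. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
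\item $V$ is semistable of slope $1$;
\item $V$ and $V(1)$ are acyclic, and $H^0(V(j))=0$ for all $j\leq1$;
\item $\lambda_F(t)=rd\binom t3$ for all sufficiently large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V^D=V^\vee\otimes\omega_Y$. Serre duality gives
$h^2(V(j))=h^0(V^D(-j))$, and $\smax(V^D)=3-\smin(V)\leq2$. The slope bounds
imply
\[
 h^0(V(j))=0\quad(j\leq-2),\qquad h^2(V(j))=0\quad(j\geq3).
\]
Thus \eqref{eq:estimate} becomes
\begin{equation}\label{eq:first}
 h^1(V)\leq h^0(V(-1))+h^2(V(1))+h^2(V(2)).
\end{equation}
By Lemma~\ref{lem:pencil}(b) for $V^D$, the last two terms have sum at most
$h^2(V)$. Together with Lemma~\ref{lem:euler}, this yields
\[
 0\geq\chi(V)\geq h^0(V)-h^0(V(-1)).
\]
Lemma~\ref{lem:pencil}(a) now forces $h^0(V(-1))=0$. It follows that
$h^0(V)=0$ and $\chi(V)=0$. Assertion (a) follows from
Lemma~\ref{lem:euler}, and Riemann--Roch gives
\begin{equation}\label{eq:hilbert}
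 \chi(V(j))=rd\,\frac{j(j-1)}2 .
\end{equation}

Next apply \eqref{eq:estimate} to the extension $F_1$, whose restriction is
$V(1)$. The vanishings already obtained reduce it to
$h^1(V(1))\leq h^2(V(2))$. Since $\chi(V(1))=0$,
\[
 h^0(V(1))+h^2(V(1))=h^1(V(1))\leq h^2(V(2)).
\]
If $h^2(V(2))$ were positive, Lemma~\ref{lem:pencil}(a) for $V^D(-1)$ would
give $h^2(V(1))>h^2(V(2))$, which is impossible. Hence $h^2(V(2))=0$ and
$V(1)$ is acyclic. Now \eqref{eq:first} gives $h^1(V)=0$, and $V$ is acyclic
because $\chi(V)=0$. This proves (b).

Both sums in \eqref{eq:F-bounds} are now zero, so $F$ has no higher
cohomology. Moreover $H^0(T,\iota_*E/F)=0$, so $H^0(T,F)=H^0(U,E)$. For large
$t$, equations \eqref{eq:serre} and \eqref{eq:hilbert} give
\[
 \lambda_F(t)=\chi(F/F_t)=\sum_{j=0}^{t-1}\chi(V(j))=rd\binom t3 .\qedhere
\]
\end{proof}

The polynomial in (c) depends only on the rank. It also characterizes the
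normalized extension.

\begin{proposition}[Recognition by colength]\label{prop:recognition}
In the situation of Proposition~\ref{prop:rigidity}, let $F'$ be any
extension of $E$, not assumed reflexive. If $\lambda_{F'}(t)=rd\binom t3$ for
all sufficiently large $t$, then $F'=F$.
\end{proposition}

\begin{proof}
Put $F''=F\cap F'$, $Q=F/F''$ and $Q'=F'/F''$. By \eqref{eq:serre}, for large
$t$ we have
\begin{equation}\label{eq:equal}
 \chi(Q(-tY))=\lambda_{F''}(t)-\lambda_F(t)
 =\lambda_{F''}(t)-\lambda_{F'}(t)=\chi(Q'(-tY)).
\end{equation}
Choose $n$ with $F_n\subset F'\subset F_{-n}$. Then $Q$ is a quotient of
$F/F_n$, so it has a finite filtration whose factors are quotients of sheaves
$V(j)$ with $j\geq0$. Similarly, $Q'$ embeds in $F_{-n}/F$, so it has a finite
filtration whose factors are subsheaves of sheaves $V(j)$ with $j\leq-1$.

For a coherent sheaf $G$ on $Y$, the coefficients of $t^2$ and $t$ in
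$\chi(G(t))$ determine $\rk G$ and the degree $c_1(G)\cdot L$. By
\eqref{eq:equal}, the factors of $Q$ and those of $Q'$ have the same total
rank $b$ and the same total degree $e$. Since $V(j)$ is semistable of slope
$j+1$, the first filtration gives $e\geq bd$ and the second gives $e\leq0$.
Hence $b=0$. The factors of $Q'$ are torsion-free on $Y$, so $Q'=0$. By
\eqref{eq:equal} the Hilbert polynomial of $Q$ vanishes, and $Q=0$ as well.
\end{proof}

\section{A simultaneous extension over the base curve}\label{sec:simultaneous}

We return to the family of Section~\ref{sec:cones} and assume
\eqref{eq:hypotheses}. Condition \eqref{eq:boundary} then holds on every
closed fibre. It also holds on the generic fibre, because $h^0(L_\eta)$
equals $h^0(L_z)$ for general $z$.

\begin{proposition}\label{prop:simultaneous}
Suppose that $X$ has a maximal Cohen--Macaulay sheaf of rank $r$. Then there
is a torsion-free sheaf $\VV$ of rank $r$ on $\YY$ such that, for every closed
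point $z\in Z$, the restriction $V_z=\VV|_{Y\times\{z\}}$ is torsion-free and
semistable of slope $1$, and both $V_z$ and $V_z\otimes L_z$ are acyclic.
\end{proposition}

\begin{proof}
Let $\EE$ be the bundle of Lemma~\ref{lem:necessary}, and choose a normalized
extension of $\EE|_{U_\eta}$ to $T_\eta$. Spread it out over an open subset of
$Z$, glue it to $\EE$, extend the result to a coherent sheaf on $\TT$, and take
the double dual. We obtain a reflexive sheaf $\FF$ on $\TT$ that restricts to
$\EE$ on $\UU$ and is normalized on $T_\eta$. Put
\[
 \FF_j=\FF(-j\YY),\qquad\VV=\FF|_\YY .
\]
The sheaf $\VV$ is torsion-free. For a closed point $z$, the restriction
$F'=\FF|_{T_z}$ is also torsion-free, since $T_z$ is a smooth divisor in $\TT$.
Thus $F'$ is an extension of $E=\EE|_{U_z}$, and $F'|_Y=V_z$. We compute its
colength function.

Let $A=\OO_{Z,z}$, with uniformizer $\varpi$, and put
\[
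 M=H^0(\UU_A,\EE),\qquad M_t=H^0(\TT_A,\FF_t).
\]
For $j<0$, the module $H^0(\YY_A,\VV\otimes\LL^j)$ is torsion-free over $A$.
Its generic fibre is zero by Proposition~\ref{prop:rigidity}(b) over
$\C(Z)$, so the module is zero. It follows that $M=M_0$. For $t\geq0$, the
quotient $M/M_t$ therefore embeds in $H^0(\TT_A,\FF/\FF_t)$. This is a finite
torsion-free $A$-module, since $\FF/\FF_t$ is filtered by the sheaves
$\VV\otimes\LL^j$ with $0\leq j<t$. Hence $M/M_t$ is free over $A$. By
Proposition~\ref{prop:rigidity}(c) over $\C(Z)$, its rank is $rd\binom t3$ for
large $t$.

Lemma~\ref{lem:necessary} gives $H^1(\UU_A,\EE)=0$, and Serre vanishing gives
$H^1(\TT_A,\FF_t)=0$ for large $t$. Therefore
\[
 M/\varpi M=H^0(U_z,E),\qquad M_t/\varpi M_t=H^0(T_z,F'_t).
\]
We conclude that
\[
 \lambda_{F'}(t)=\dim_\C\bigl((M/M_t)\otimes_AA/\varpi A\bigr)=rd\binom t3
 \qquad(t\gg0).
\]
Since $H^1(U_z,E)=0$, again by Lemma~\ref{lem:necessary},
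Proposition~\ref{prop:recognition} shows that $F'$ is normalized. The
assertions about $V_z$ follow from Proposition~\ref{prop:rigidity}.
\end{proof}

\begin{remark}
The Cohen--Macaulay condition at the closed vertex over $z$ enters only
through the vanishing of $H^1(U_z,E)$ in the last step. The proposition makes
no claim for a sheaf that is Cohen--Macaulay merely outside a finite set.
Theorem~\ref{thm:example} shows that such sheaves can exist when $c(\LL)>0$.
\end{remark}

\section{The obstruction on the threefold}\label{sec:obstruction}

The inequality for $\Delta$ in the next lemma is the relative form of
Bogomolov's inequality; compare \cite{Moriwaki}. We derive it from the
following two standard results, over $\C$.
\begin{enumerate}[label=(\roman*)]
\item A semistable torsion-free sheaf on a smooth projective surface has
semistable restriction to a general curve in a sufficiently high multiple of
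the polarization (Mehta--Ramanathan; see \cite[Theorem 7.2.1]{HL}).
\item If $G$ is a torsion-free sheaf on a smooth projective surface and
$\Delta(G)<0$, then $G$ has a saturated subsheaf $G'$, with $0<\rk G'<\rk G$,
such that $\xi=c_1(G')/\rk G'-c_1(G)/\rk G$ has positive square and positive
degree on ample classes (Bogomolov; see \cite[Theorem 7.3.3]{HL}).
\end{enumerate}

\begin{lemma}\label{lem:threefold}
Assume \eqref{eq:hypotheses}. Let $\VV$ be a torsion-free sheaf of rank $r>0$
on $\YY$ whose restriction to some fibre $Y\times\{z\}$ is torsion-free and
semistable of slope $1$. Then
\[
 \chi(\VV\otimes\LL)-\chi(\VV)\leq-c(\LL)\,r .
\]
\end{lemma}

\begin{proof}
Put $\nu=c_1(\VV)/r$ and $\beta=\nu+(\LL-K_\YY)/2$. Up to terms of codimension
at least three,
\[
 \operatorname{ch}(\VV)=r\,e^{\nu}\Bigl(1-\frac{\Delta(\VV)}{2r^2}\Bigr),
 \qquad
 \operatorname{td}(\YY)=e^{-K_\YY/2}
   \Bigl(1-\frac{K_\YY^2-2c_2(\YY)}{24}\Bigr).
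\]
Also $e^\LL-1=e^{\LL/2}(\LL+\LL^3/24)$ on a threefold. Riemann--Roch gives
\[
 \frac{\chi(\VV\otimes\LL)-\chi(\VV)}{r}
 =\frac{\LL\cdot\beta^2}{2}-\frac{\LL\cdot\Delta(\VV)}{2r^2}
  +\frac{\LL^3-\LL\cdot(K_\YY^2-2c_2(\YY))}{24}.
\]
The class $K_\YY^2-2c_2(\YY)$ is twice the second Chern character of the
tangent bundle, so it is pulled back from $Y$. Noether's formula gives
$c_2(Y)=3d$, and hence $K_Y^2-2c_2(Y)=3d$. The last term is therefore
$(\LL^3-3dm)/24=-c(\LL)$. It remains to prove
\begin{equation}\label{eq:signs}
 \LL\cdot\beta^2\leq0,\qquad\LL\cdot\Delta(\VV)\geq0 .
\end{equation}

Take $n$ large and divisible, so that $\LL^n$ is very ample,
$H^0(\LL^n)\to H^0(L_z^n)$ is surjective, and (i) applies. A general surface
$\Sigma\in|\LL^n|$ is smooth and connected, and $\VV|_\Sigma$ is torsion-free
\cite[Corollary 1.1.14]{HL}. The fibre $C$ of $\Sigma\to Z$ over $z$ is a
general member of $|L_z^n|$, so $\VV|_C$ is a semistable vector bundle. On
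$\Sigma$, the class of $C$ is nef and numerically nonzero, and $C^2=0$.

We have $\beta\cdot C=nd\,(1+\tfrac12-\tfrac32)=0$. The Hodge index theorem
on $\Sigma$ gives the first inequality in \eqref{eq:signs}. If the second
failed, (ii) would give a saturated subsheaf $G'\subset\VV|_\Sigma$ with
$\xi\cdot C>0$, again by the Hodge index theorem. Its quotient is
torsion-free, so $G'|_C$ would be a subsheaf of $\VV|_C$ of larger slope. This
contradicts semistability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ has a maximal Cohen--Macaulay sheaf, of rank $r>0$, and take
$\VV$ as in Proposition~\ref{prop:simultaneous}. Being torsion-free, $\VV$ is
flat over $Z$. All closed fibres of $\VV$ and $\VV\otimes\LL$ are acyclic, so
$Rq_*\VV=Rq_*(\VV\otimes\LL)=0$. Both Euler characteristics vanish, and
Lemma~\ref{lem:threefold} gives $0\leq-c(\LL)r<0$.
\end{proof}

\section{An explicit family of cones}\label{sec:example}

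The surface of this section is due to Hirzebruch \cite{Hirzebruch}. For its
description over the del Pezzo surface and its maps to Fermat curves, see also
\cite{BC}. We derive the properties that we need.

\subsection{The surface and its invariants}
Let $S=\overline M_{0,5}$ be the quintic del Pezzo surface. Its ten lines are
the boundary curves $D_{ij}$, indexed by the two-element subsets of
$\{1,\dots,5\}$. Two distinct lines meet exactly when their index sets are
disjoint, and $\sum D_{ij}\sim-2K_S$. Forgetting the $i$-th point defines a
conic bundle $\varphi_i\colon S\to\overline M_{0,4}=\PP^1$. The four lines
$D_{ij}$ are sections of $\varphi_i$, and the other six form its three singular
fibres.

Let $\Lambda\simeq\Z^5$ be the group of units on $M_{0,5}$ modulo constants.
Adjoin the fifth roots of all these units to $\C(S)$, and let
$\rho\colon Y\to S$ be the normalization in the resulting field. After a choice
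of a primitive fifth root of unity, the Galois group is
$G=\Hom(\Lambda,\F_5)$. The order of vanishing along $D_{ij}$ defines an
element $\sigma_{ij}\in G$ generating the inertia group of $D_{ij}$. These
elements generate $G$, because $\Pic S$ is torsion-free. A unit has degree zero
on a general fibre of $\varphi_i$, so
\begin{equation}\label{eq:relations}
 \sum_{j\ne i}\sigma_{ij}=0\qquad(1\leq i\leq5).
\end{equation}
These five relations are independent over $\F_5$, so they give a presentation
of $G$. The inertia generators of two intersecting lines are independent, as
one sees by evaluating them on cross-ratios. Hence $Y$ is smooth, and
$\rho^*D_{ij}=5R_{ij}$ for a smooth, possibly disconnected, curve $R_{ij}$.

If $\sum a_{ij}D_{ij}$ is the divisor of a unit, then $\sum a_{ij}R_{ij}$ is
the divisor of its fifth root. Thus $D_{ij}\mapsto R_{ij}$ defines a
homomorphism $\theta\colon\Pic S\to\Pic Y$ with $5\theta=\rho^*$. The pentagon
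$D_{12}+D_{34}+D_{15}+D_{23}+D_{45}$ is anticanonical. We set
\begin{equation}\label{eq:H}
 H=R_{12}+R_{34}+R_{15}+R_{23}+R_{45}.
\end{equation}
Then $5H\sim-\rho^*K_S$, so $H$ is ample and $H^2=5^5\cdot5/25=625$. The
ramification formula gives
\[
 K_Y\sim\rho^*K_S+4\sum R_{ij}\sim\theta(5K_S-8K_S)\sim3H .
\]
The open stratum of $S$ has Euler number $2$, each of the ten punctured lines
has Euler number $-1$, and there are fifteen nodes. Therefore
\[
 c_2(Y)=2\cdot5^5-10\cdot5^4+15\cdot5^3=1875,\qquad
 \chi(\OO_Y)=\frac{5625+1875}{12}=625=H^2 .
\]

\subsection{The fibrations}
Adjoining the fifth roots of the units on $M_{0,4}$ gives the Fermat quintic
$Z\to\PP^1$, a curve of genus $6$ with Galois group $\F_5^2$. Each $\varphi_i$
lifts to a morphism $f_i\colon Y\to Z$, equivariant for a surjection
$G\to\F_5^2$. The morphism $(\varphi_4,\varphi_5)$ is birational, so
$(f_4,f_5)\colon Y\to Z\times Z$ is generically finite. In particular, $Y$ has
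maximal Albanese dimension.

Put $f=f_5$ and $\tau_i=\sigma_{i5}$ for $1\leq i\leq4$. By
\eqref{eq:relations}, the subgroup $G'$ generated by the $\tau_i$ has index
$25$, and $\tau_1+\tau_2+\tau_3+\tau_4=0$ is the only relation among them.
Thus $G'\simeq\F_5^3$ is the subgroup acting trivially on the base of $f$.
Relations \eqref{eq:relations} also give
\begin{equation}\label{eq:node}
 \sigma_{34}-\sigma_{12}=\tau_1+\tau_2=-\tau_3-\tau_4,
\end{equation}
and the analogous identities for permutations of $\{1,2,3,4\}$. None of the
$\sigma_{ij}$ with $i,j\leq4$ lies in $G'$. The fibres of $f$ are of two kinds.

A fibre $\Phi$ over $M_{0,4}$ is a smooth connected $G'$-cover of a conic. It is
branched at four points, with inertia generators $\tau_1,\dots,\tau_4$. Hence
\[
 H\cdot\Phi=\frac{125\cdot2}{5}=50,\qquad
 \chi(\OO_\Phi)=-\tfrac12K_Y\cdot\Phi=-75 .
\]

The cover $Z\to\PP^1$ has ramification index $5$ over the boundary. Therefore
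$R_{12}+R_{34}$ is the sum of five fibres, each of them reduced, and the same
holds for the other two singular conics. The line $D_{12}$ meets $D_{34}$,
$D_{35}$ and $D_{45}$. By \eqref{eq:node}, each component $C$ of $R_{12}$ is a
Galois cover of $D_{12}$ with group $\langle\tau_3,\tau_4\rangle$, branched at
three points. It has genus $6$, and $H\cdot C=25/5=5$. The other components of
singular fibres have the same description after permuting $\{1,2,3,4\}$.

We shall use the element
\[
 \gamma=\tau_1+2\tau_2+3\tau_3+4\tau_4\in G'.
\]
Its four coefficients are distinct. Consequently $\gamma,\tau_i,\tau_j$ is a
basis of $G'$ whenever $i\ne j$. The stabilizer in $G$ of a point of $Y$ is
generated by the inertia elements of the lines through its image. By
\eqref{eq:node}, its intersection with $G'$ is zero or is generated by some
$\tau_i$ or $\tau_i+\tau_j$. Hence $\langle\gamma\rangle$ acts freely on $Y$.

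\subsection{An acyclic line bundle}
Suppose that the isomorphism class of a line bundle $P$ on $Y$ is invariant
under $G'$. Every element of $G'$ lifts to an automorphism of $P$, uniquely up
to a scalar. Commutators of lifts define an alternating pairing
$e_P\colon G'\times G'\to\mu_5$, as for Mumford's theta groups
\cite[\S23]{Mumford}. This pairing is multiplicative in $P$. It is trivial for
$\OO_Y(H)$, since the divisor \eqref{eq:H} is invariant.

\begin{lemma}\label{lem:heisenberg}
There is a $G'$-invariant $P\in\Pic^0(Y)$ such that the radical of $e_P$ is
$\langle\gamma\rangle$. In particular, $e_P(\tau_i,\tau_j)\ne1$ for $i\ne j$.
\end{lemma}

\begin{proof}
The fundamental group of $M_{0,4}$ is free of rank two. It maps onto the
Heisenberg group of order $125$ and exponent $5$. Let $\widetilde Z\to\PP^1$ be
the corresponding cover. Its quotient by the centre is $Z$. The inertia groups
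have order five and meet the centre trivially, so $\widetilde Z\to Z$ is
\'etale. A nontrivial eigensheaf of the centre in the direct image of
$\OO_{\widetilde Z}$ is a $5$-torsion line bundle $\epsilon$ on $Z$. The
Heisenberg group acts on $\epsilon$, so its commutator pairing on $\F_5^2$ is
nondegenerate.

For $i\leq4$, the map $G'\to\F_5^2$ attached to $f_i$ kills $\tau_i$ and sends
the other three $\tau_j$ to the three inertia generators of $Z\to\PP^1$. The
pairing of $f_i^*\epsilon$ therefore has radical $\langle\tau_i\rangle$. In
additive notation, the alternating forms on the three-dimensional space $G'$
are the forms $\det(v,\cdot,\cdot)$ with $v\in G'$. Thus $f_i^*\epsilon$
corresponds to a nonzero multiple of $\tau_i$. Since $\tau_1,\tau_2,\tau_3$ is
a basis, some product of powers of $f_1^*\epsilon$, $f_2^*\epsilon$ and
$f_3^*\epsilon$ corresponds to $\gamma$.
\end{proof}

Fix such a line bundle $P$.

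\begin{lemma}\label{lem:fibres}
The line bundle $Q=P^{-1}(H)$ has no nonzero section on any fibre of $f$.
\end{lemma}

\begin{proof}
A singular fibre is reduced, so it suffices to treat its components. Let $C$ be
a component of $R_{12}$; the other cases are the same. Lifts of $\tau_3$ and
$\tau_4$ act invertibly on $H^0(C,Q)$, and their commutator is a primitive
fifth root of unity. Taking determinants shows that $5$ divides $h^0(C,Q)$.
But $Q|_C$ has degree $5$ and $C$ has genus $6$, so Clifford's theorem gives
$h^0(C,Q)\leq3$. Hence $h^0(C,Q)=0$.

Now let $\Phi$ be a smooth fibre, and suppose that $H^0(\Phi,Q)\ne0$. Lifts of
$\gamma$ and $\tau_1$ commute, so they have a common eigenvector $s\ne0$ in this
space. The $25$ points of $\Phi$ over the first branch point are fixed by
$\tau_1$ and are permuted simply transitively by
$\langle\gamma,\tau_2\rangle$. They form five $\gamma$-orbits, which $\tau_2$
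permutes cyclically. The order of $s$ is constant on each orbit.

The element $\tau_1$ acts on the tangent lines at these $25$ points by one and
the same primitive fifth root of unity. Its lift acts on the fibre of $Q$ at
each point by a scalar. Since $e_Q(\tau_1,\tau_2)\ne1$, this scalar is
multiplied by a fixed primitive fifth root of unity when the point is moved by
$\tau_2$. As $s$ is an eigenvector, its orders along successive orbits form an
arithmetic progression modulo $5$ with nonzero difference. We can therefore
choose a generator $\tau$ of $\langle\tau_2\rangle$, and label the orbits
$O_j=\tau^j(O_0)$, so that the order of $s$ along $O_j$ is congruent to $j$
modulo $5$. These zeros already have total degree at least
$5(0+1+2+3+4)=50=\deg Q|_\Phi$. Hence
\[
 \operatorname{div}(s)=O_1+2O_2+3O_3+4O_4 .
\]

Let $\tilde\tau$ be a lift of $\tau$, and consider the rational function
\[
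 u=\frac{(\tilde\tau s)(\tilde\tau^{-1}s)}{s^2}.
\]
It is invariant under $\gamma$. It is also invariant under $\tau_1$, because
the two commutator factors in the numerator cancel. Its divisor is
$5O_0-5O_4$. Each $5O_j$ is the pullback of a single point of
$\Phi/\langle\gamma,\tau_1\rangle$, so $u$ has degree one on this quotient.
The quotient is thus rational. However, it is a cyclic cover of $\PP^1$ of
degree five, totally ramified at the three points with inertia
$\tau_2,\tau_3,\tau_4$ and unramified elsewhere. Its genus is $2$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:acyclic}
For general $N\in\Pic^0(Y)$, the line bundle $N(2H)$ is acyclic.
\end{proposition}

\begin{proof}
By semicontinuity it suffices to find one such $N$. Put $J=P(2H)$.
Riemann--Roch gives
\[
 \chi(Y,J)=\chi(\OO_Y)-H^2=0,\qquad\chi(\Phi,J|_\Phi)=100-75=25 .
\]
The dualizing sheaf of every fibre is the restriction of $\OO_Y(3H)$. By
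Lemma~\ref{lem:fibres} and duality, $H^1(\Phi,J|_\Phi)=0$ for all fibres
$\Phi$. Hence $R^1f_*J=0$, and $f_*J$ is a vector bundle of rank $25$.

Choose lifts $\tilde\gamma,\tilde\tau_1,\tilde\tau_2$ to $J$, scaled to have
order five. They act $\OO_Z$-linearly on $f_*J$. Because
$\langle\gamma\rangle$ acts freely on $Y$, the five eigensheaves of
$\tilde\gamma$ are the direct images of the five descents of $J$ to
$Y/\langle\gamma\rangle$. Euler characteristics are multiplied by the degree
under \'etale pullback. Applying this to $Y$ and to $\Phi$ shows that each
eigensheaf has Euler characteristic $0$ and rank $5$.

Each of these eigensheaves is preserved by $\tilde\tau_1$ and $\tilde\tau_2$.
It splits into five eigensheaves for $\tilde\tau_1$, which $\tilde\tau_2$
permutes cyclically. These five summands are isomorphic, so each has rank $1$
and Euler characteristic $0$. Thus $f_*J$ is a direct sum of $25$ line bundles
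of degree $g(Z)-1$. A general line bundle of this degree is acyclic. It follows
that $J\otimes f^*\alpha$ is acyclic for general $\alpha\in\Pic^0(Z)$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $L$ be a line bundle with $L(-H)\in\Pic^0(Y)$. For general
$N\in\Pic^0(Y)$, one has $H^1(Y,N\otimes L^j)=0$ for all $j\in\Z$. If $j<0$ or
$j>3$, this vanishing holds for every $N\in\Pic^0(Y)$.
\end{corollary}

\begin{proof}
The last assertion is Kodaira vanishing. For $0\leq j\leq3$, translation in
$\Pic^0(Y)$ reduces the claim to $H^1(N(jH))=0$ for general $N$. The case $j=2$
is Proposition~\ref{prop:acyclic}. The case $j=0$ follows from the generic
vanishing theorem of Green and Lazarsfeld \cite{GL}: on a smooth complex
projective variety of maximal Albanese dimension, a general element of $\Pic^0$
has no cohomology below the top degree. Since $K_Y\sim3H$, Serre duality gives
the cases $j=1$ and $j=3$.
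\end{proof}

\subsection{The moving polarization}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
After permuting $\{1,2,3,4\}$, which does not change the linear equivalence
class of $H$, we may assume that $\Phi_0\subset R_{12}+R_{34}$. The line bundle
\eqref{eq:L} has fibres
\[
 L_z=\OO_Y\bigl(H+f^*(z-z_0)\bigr).
\]
They are ample, so $\LL$ is ample for large $a$. We already know that
$K_Y\equiv3L_z$ and $\chi(\OO_Y)=d=625$. Exchanging the indices $1$ and $2$ in
\eqref{eq:H} gives a second effective divisor in the class $\theta(-K_S)$. Both
divisors contain $R_{12}+R_{34}$, and hence $\Phi_0$. Therefore
$h^0(L_z)\geq h^0(H-\Phi_0)\geq2$, and \eqref{eq:hypotheses} holds.

The graph $\Gamma$ is isomorphic to $Y$, and its normal bundle
$f^*\omega_Z^{-1}$ is numerically $-10\,\Phi_0$. With $B=p^*(H-\Phi_0)$ we find
\[
 B^3=\Gamma^3=0,\qquad
 B^2\cdot\Gamma=(H-\Phi_0)^2=d-100,\qquad
 B\cdot\Gamma^2=-10\,H\cdot\Phi_0=-500 .
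\]
Hence $\LL^3=3(d-100)-1500+3ad$. Since $m=a+1$, we obtain
\[
 c(\LL)=\frac{1800}{24}=75 .
\]
By Theorem~\ref{thm:main}, $X$ has no maximal Cohen--Macaulay sheaf.

For $N\in\Pic^0(Y)$, let $Z_N$ be the set of closed points $z$ such that
$H^1(Y,N\otimes L_z^j)\ne0$ for some $j$. Only $0\leq j\leq3$ can contribute,
so $Z_N$ is closed. By Corollary~\ref{cor:generic}, any given point lies outside
$Z_N$ for general $N$. Choose $N_1$ with $Z_{N_1}$ finite, and then choose $N_2$
with $Z_{N_2}$ finite and disjoint from $Z_{N_1}$. By
Lemma~\ref{lem:sufficient}, the sheaf $\MM_{N_i}$ is maximal Cohen--Macaulay at
every closed point other than the vertices over $Z_{N_i}$. The Cohen--Macaulay
property localizes, so $\MM_{N_1}$ and $\MM_{N_2}$ are the required sheaves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $X_n=X\times\PP^{n-4}$. At each point, the pullback of $\MM_{N_1}$ or of
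$\MM_{N_2}$ is maximal Cohen--Macaulay, which proves (a). A fibre
$X\times\{t\}$ is cut out locally by part of a system of parameters. A maximal
Cohen--Macaulay sheaf on $X_n$ would therefore restrict to one on $X$, which
proves (b).

The punctured spectrum of a section ring, or of a homogeneous coordinate ring,
is a $\mathbb G_m$-torsor over $X_n$. A nonzero finite graded maximal
Cohen--Macaulay module descends along this torsor to a maximal Cohen--Macaulay
sheaf. The twisted global sections of an Ulrich sheaf form such a module
\cite[Proposition 2.1]{ESW}. Thus (c) follows from (b).
\end{proof}

\begin{remark}
The motion of the polarization is essential. Replace \eqref{eq:L} by the
constant family $\OO_\YY(p^*H+a\,q^*z_0)$. Then \eqref{eq:hypotheses} still
holds, but $c(\LL)=0$. By Corollary~\ref{cor:generic} and
Lemma~\ref{lem:sufficient}, the sheaf $\MM_N$ is maximal Cohen--Macaulay
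everywhere for general $N$.
\end{remark}

\section{Scope and sources}\label{sec:scope}

Corollary~\ref{cor:all} settles the local-to-global problem for normal complex
projective varieties of dimension at least four. We have not seen the problem
stated in print in this form, and we know of no earlier example in which all
local rings have small Cohen--Macaulay modules but no global sheaf exists. We do
not settle the problem for threefolds, for affine varieties, or in positive
characteristic. The proof needs a complete curve of three-dimensional vertices,
and it uses Bogomolov's inequality in Lemmas~\ref{lem:euler}
and~\ref{lem:threefold}. Since our varieties are singular, the result does not
bear on Ulrich bundles for large polarizations of smooth varieties.

The use of Bogomolov's inequality and Hirzebruch's surfaces to obstruct
Cohen--Macaulay modules is due to Anghel \cite{Anghel1,Anghel2}. The underlying
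inequality for Ulrich bundles goes back to an observation of Beauville; see
\cite[Section 3]{Anghel3}. Lemmas~\ref{lem:normalization},
\ref{lem:estimate} and~\ref{lem:euler} adapt Chen's local argument \cite{Chen},
and Lemma~\ref{lem:pencil} takes the place of the Koszul estimate used there.
We do not assume the nonexistence theorems of those papers. The additional steps
are the analysis of the equality case in Propositions~\ref{prop:rigidity}
and~\ref{prop:recognition}, its extension to families in
Proposition~\ref{prop:simultaneous}, the obstruction $c(\LL)$, and the vanishing
in Proposition~\ref{prop:acyclic} that supplies the local modules.

\end{document}
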